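# Provably Robust State Preparation in Quantum Many-Body Systems with Four Global Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional quantum Hall states of a few ultracold atoms are prepared by ramping two tunneling amplitudes and two lattice tilts. The best optimized ramps reach about 99% fidelity in a clean lattice, but they degrade as on-site disorder grows and must be optimized again for each system size. Here, we prove that the same four controls, within the same amplitude bounds, can remove the effect of unknown static disorder of any strength. For every lattice size, particle number and target state, we construct one open-loop protocol with disorder-averaged fidelity at least $1-\varepsilon$. Its duration is polynomial in $1/\varepsilon$, the disorder strength and the Hilbert-space dimension. The four controls also reproduce any site-resolved Bose-Hubbard protocol, with an overhead polynomial in the numbers of sites and particles. For known disorder, the fidelity can be made exactly one. These gains concern fidelity, robustness and scaling. Our time bounds are large, and we do not shorten the existing ramps on the $4\times4$ lattice.

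## 1 Introduction

A two-atom Laughlin-like state has been realized in an optical lattice with fidelity $43(6)\%$, using a ramp of $100$ tunneling times $\tau$ [1]. Blatz et al. [2] applied Bayesian optimization to this ramp. In simulations of the clean system they obtained $94.5\%$ at $100\,\tau$, $78\%$ at $20\,\tau$ and $53\%$ at $10\,\tau$, and they showed that the advantage over manual design survives realistic disorder. Wu et al. [3] reached $99\%$ at $31\,\tau$ at nearly the same flux and treated up to four particles. Optimized ramps have since been used to prepare a three-atom Pfaffian state [4].

In both Refs. [2] and [3], the fidelity falls as the disorder grows, even when disorder is included in the training. Slow adiabatic ramping does not cure this, because it leads to the ground state of the disordered Hamiltonian. Numerical searches cannot tell whether four global fields impose a ceiling on the fidelity, or whether the required time grows exponentially with the lattice size.

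Existing rigorous results do not settle these questions. Universality under global control has been proved for optical superlattices [5, 6], and polynomial overhead has been proved for the globally driven Ising model [7]. These results assume a known Hamiltonian, and the lattice schemes use separate control of even and odd bonds. Ensemble control treats unknown parameters, but for spins or for a fixed set of resolved levels [8, 9]. A motional echo against on-site disorder has been proposed for tweezer arrays [10], where it relies on moving atoms between traps.

In this work, we show that there is no fidelity ceiling at any disorder strength and that the cost is polynomial. We use no superlattice, local addressing, tunable interaction or measurement. To our knowledge, this is the first such guarantee for the setting of Refs. [1–4]. We outline the strategy, state the result, and then treat the clean and the disordered system in turn.

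## 2 Control Strategy

The construction has three steps.

1. Short tunneling kicks, synchronized with the interaction period, make the atoms move as free particles. Sweeping the tilt during the kicks permutes every row, or every column, cyclically.
2. The cycles and their phases depend on the unknown disorder. Nevertheless, one fixed sequence of sweeps multiplies out to a global phase. Omitting one waiting period from this sequence reverses the disorder.
3. The magnetic flux and the open boundaries single out one corner of the lattice. From that corner we address every site.

Several ingredients have precedents. Chirped pulses are known to permute ladder levels [11]. Canceling errors along closed walks underlies Eulerian decoupling [12] and the echo of Ref. [10]. Addressing chain modes from an end site follows Ref. [13], and linear optics with one nonlinearity is known to be universal [14]. What we add is an echo that needs no knowledge of the permutations, the isolation of a corner by the flux, and polynomial bounds for the complete many-body protocol.

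## 3 Experimental Setting

We set $\hbar=\tau=1$ and consider $N$ bosons on an open $L_x\times L_y$ lattice with $L_x,L_y\ge2$. We write $M=L_xL_y$, $L=\max(L_x,L_y)$ and $D=\binom{M+N-1}{N}$. For a one-particle matrix $A$, let $\hat A=\sum_{r,s}A_{rs}\hat a_r^\dagger\hat a_s$. The interacting Harper-Hofstadter Hamiltonian is

$$
\hat H=-t_x\hat K_x-t_y\hat K_y+\Delta_x\hat X+\Delta_y\hat Y+\hat H_d,
\qquad
\hat H_d=U\hat Q+\sum_r\mu_r\hat n_r .
$$

Here $X$ and $Y$ are the site coordinates, $\hat Q=\frac12\sum_r\hat n_r(\hat n_r-1)$, and $K_{x,y}=S_{x,y}+S_{x,y}^\dagger$ with

$$
S_x=\sum e^{-i\phi y}|x+1,y\rangle\langle x,y|,\qquad
S_y=\sum|x,y+1\rangle\langle x,y| .
$$

A *protocol* is a piecewise constant choice of the four fields with $0\le t_{x,y}\le t_{\max}$ and $|\Delta_{x,y}|\le\Delta_{\max}$. The drift $\hat H_d$ is always on. The benchmark of Ref. [2] has $N=2$, $L_x=L_y=4$, $U=8$, $\phi/2\pi=0.27$, $t_{\max}=1.2$ and $\Delta_{\max}=4$.

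We adopt the disorder model of that work, $\mu_r=\xi_r+h_r\xi_0$. The $\xi$'s are independent centered Gaussians with standard deviation $\sigma$, and $h_r$ equals $2$ at corners, $1$ on other edge sites and $0$ in the bulk. The disorder is constant during a run and may change between runs. The fidelity $F=|\langle\psi_0|\psi(T)\rangle|^2$ refers to a fixed target $\psi_0$, such as the clean Laughlin-like ground state.

**Theorem.** *Let $U\ne0$, $\sin\phi\neq0$ and $t_{\max},\Delta_{\max}>0$. There are an absolute exponent $\kappa$ and a constant $C=C(U,\phi,t_{\max},\Delta_{\max})$ such that the following holds for all lattice sizes, all $N$, all $\sigma\ge0$ and all $0<\varepsilon<1/2$.*

*(a) For any initial Fock state and any target $\psi_0$, there is a protocol, independent of $\mu$, with*

$$
\mathbb E_\mu F\ge1-\varepsilon,\qquad T\le C\,[D(1+\sigma)/\varepsilon]^\kappa .
$$

*(b) Let $\hat{\mathcal U}$ be generated by $N_s$ segments, each of duration at most $1$, with Hermitian Hamiltonians*

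$$
\sum_{r,s}\big(J_{rs}\hat a_r^\dagger\hat a_s+U_{rs}\hat n_r\hat n_s\big),\qquad|J_{rs}|,|U_{rs}|\le1 .
$$

*There is a protocol, independent of $\mu$, whose propagator is within $\varepsilon$ of $\hat{\mathcal U}$ with probability at least $1-\varepsilon$. Its duration is*

$$
T\le C\,[MNN_s(1+\sigma)/\varepsilon]^\kappa .
$$

*(c) If $\mu$ is known, and in particular if $\mu=0$, any target can be reached with $F=1$ in finite time.*

Distances between propagators are operator norms, up to a global phase that may depend on $\mu$. Constants in $O(\cdot)$ depend only on $U,\phi,t_{\max},\Delta_{\max}$.

## 4 Control in the Clean System

We fix a set $\mathcal M$ of disorder realizations and a size parameter $P\ge MN$. For now $\mathcal M=\{0\}$. A family of Hermitian operators $\hat A$ is *available* if two conditions hold uniformly over the family:

- $\|\hat A\|$ is polynomially bounded in $P$.
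- For all real $s$ and $\delta>0$, one protocol implements $e^{-is\hat A}$ within $\delta$ for every $\mu\in\mathcal M$, in a time polynomial in $P$, $|s|$ and $1/\delta$.

A non-Hermitian operator is available if its Hermitian and anti-Hermitian parts are. The identity is trivially available. Appendix A shows that availability is preserved by four rules.

- **(R1)** Adjoints, and linear combinations of polynomially many terms with polynomially bounded coefficients.
- **(R2)** Commutators.
- **(R3)** Conjugation by $e^{is\hat A}$, with $\hat A$ Hermitian and available and $s$ polynomially bounded.
- **(R4)** Filtering. Let $\hat A=\hat A^\dagger$ and $\hat B=\sum_\nu\hat B_\nu$ be available, with $[\hat A,\hat B_\nu]=\nu\hat B_\nu$. If there are polynomially many frequencies $\nu$, with inverse-polynomial spacing, then each $\hat B_\nu$ is available.

We nest these rules only to a depth that is independent of the system size. All polynomial degrees are therefore absolute constants.

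**Proposition.** *Suppose that $e^{is\hat H_d}$ for $s\ge0$, and $e^{-is\hat Q}$ for all $s$, can be implemented in the above sense. Then all $\hat a_r^\dagger\hat a_s$ and $\hat n_r\hat n_s$ are available. If $P\ge D$, so is $|c'\rangle\langle c|$ for any two Fock states that differ by moving one atom.*

In the clean system the hypothesis holds by waiting, since $\hat Q$ has integer spectrum. We now prove the Proposition for general $\mathcal M$.

**Global fields.** For $\hat B=-t_{\max}\hat K_{x,y}$ or $\hat B=\pm\Delta_{\max}\hat X,\ \pm\Delta_{\max}\hat Y$, we have

$$
\big(e^{i\eta\hat H_d}e^{-i\eta(\hat H_d+\hat B)}\big)^m=e^{-im\eta\hat B}+O\big(m\eta^2\|\hat H_d\|\|\hat B\|\big).
$$

The opposite sign of the tunneling follows from $e^{i\pi X}K_xe^{-i\pi X}=-K_x$, as in Ref. [15], and likewise for $y$. Hence $X,Y,K_x,K_y$ are available. Since $A\mapsto\hat A$ preserves commutators, we may calculate with one-particle matrices. In particular, $S_x=(K_x+[X,K_x])/2$ is available, and so is $S_y$.

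**A corner.** Let $\Pi_L,\Pi_R,\Pi_B,\Pi_T$ project on the left, right, bottom and top edges. The shifts satisfy

$$
S_yS_x=e^{i\phi}S_xS_y,\qquad S_yS_x^\dagger=e^{-i\phi}S_x^\dagger S_y,
$$

$$
S_x^\dagger S_x=1-\Pi_R,\quad S_xS_x^\dagger=1-\Pi_L,\quad
S_y^\dagger S_y=1-\Pi_T,\quad S_yS_y^\dagger=1-\Pi_B .
$$

With $A=(e^{-i\phi}\Pi_L-\Pi_R)S_y$, it follows that

$$
\begin{aligned}
[S_x,S_y]&=(1-e^{i\phi})S_xS_y,\\
[S_x^\dagger,S_xS_y]&=(1-e^{-i\phi})S_y+A,\\
[S_y^\dagger,A]&=(e^{-i\phi}\Pi_L-\Pi_R)(\Pi_B-\Pi_T).
\end{aligned}
$$

The anti-Hermitian part of the last line is $-i\sin\phi\,F_L$, where $F_L=\Pi_L(\Pi_B-\Pi_T)$. Thus $F_L$ is available. Exchanging $x$ and $y$ replaces $\phi$ by $-\phi$ in these relations and gives $F_B=\Pi_B(\Pi_L-\Pi_R)$.

Let $o=(0,0)$. The commutator $[S_x,F_L]$ is $|1,0\rangle\langle o|$ plus a term within the top row, where $F_B$ vanishes. Therefore

$$
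[F_B,[S_x,F_L]]=-k\,|1,0\rangle\langle o| ,
$$

with $k=1$ for $L_x>2$ and $k=2$ for $L_x=2$. In the same way we obtain $|0,1\rangle\langle o|$.

**Every site.** Subtracting the bond at $o$ from $K_x$ or $K_y$ gives an available operator $K'$. It annihilates $|o\rangle$ and is a direct sum of open chains.

A chain of $m$ sites has eigenvalues $\lambda_k=2\cos\frac{\pi k}{m+1}$, with spacings at least of order $L^{-2}$. Its eigenvectors $u_k$ have amplitudes at least of order $L^{-3/2}$ on an end site $r$. Moreover,

$$
|r\rangle\langle o|=\sum_k\langle u_k|r\rangle\,|u_k\rangle\langle o|,
\qquad
[K',|u_k\rangle\langle o|]=\lambda_k|u_k\rangle\langle o| .
$$

If $|r\rangle\langle o|$ is available, then (R4) and (R1) give $|r'\rangle\langle o|$ for every site $r'$ of that chain.

We apply this first to the left column, starting from $(0,1)$. We then apply it to each row, starting from $(1,0)$ or $(0,y)$. For $r,s\neq o$,

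$$
[\,|r\rangle\langle o|,|o\rangle\langle s|\,]=|r\rangle\langle s|-\delta_{rs}|o\rangle\langle o| .
$$

Together with the identity, this makes every $\hat a_r^\dagger\hat a_s$ available.

**Local interactions.** Put $\hat q_r=\hat n_r(\hat n_r-1)$. For $r\ne s$, conjugate $\hat Q$ by the beam splitter with output modes $(\hat a_r\pm e^{i\chi}\hat a_s)/\sqrt2$, and average over $\chi=0,\pi/2$. This replaces $\hat q_r+\hat q_s$ by $\frac12(\hat q_r+\hat q_s)+2\hat n_r\hat n_s$. Subtracting the result from $\hat Q$ shows that

$$
\hat G_{rs}=\hat q_r+\hat q_s-4\hat n_r\hat n_s
$$

is available. At fixed particle number,

$$
\sum_{s\ne r}\hat G_{rs}=(M+2)\hat q_r+2\hat Q-4(N-1)\hat n_r .
$$

Hence $\hat q_r$ is available, and so are all $\hat n_r\hat n_s$.

**Fock states.** Let $c'$ arise from the occupation list $c$ by moving one atom from $r$ to $s$. For $\theta\in[0,2\pi]^{M-1}$, define the available operator $\hat A_\theta=\hat n_s\sum_{u\ne r}\theta_u\hat n_u$. Under the move $c\to c'$ its eigenvalue changes by

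$$
f_c(\theta)=\sum_{u\ne r,s}\theta_uc_u+\theta_s(2c_s+1).
$$

The occupations $c_u$ with $u\neq r$ determine $c$. Averaging uniformly over $\theta$ therefore gives

$$
\mathbb E_\theta\big[e^{-if_c(\theta)}e^{i\hat A_\theta}\hat a_s^\dagger\hat a_re^{-i\hat A_\theta}\big]=\sqrt{c_r(c_s+1)}\;|c'\rangle\langle c| .
$$

By Carathéodory's theorem, this average equals a convex combination of at most $2D^2+1$ values of the integrand. Rules (R3) and (R1) complete the proof. ∎

## 5 Control with Noise

It remains to reverse $\hat H_d$ without knowing $\mu$. Fix a multiple $\tau_0$ of $4\pi/|U|$ with $\tau_0\Delta_{\max}\ge\pi$. For the benchmark, $\tau_0=\pi/2$.

**Separated disorder.** Label the sites of a row or column by $j=0,1,\dots$, and set

$$
\theta_j(\omega)=\tau_0\mu_j+\omega j .
$$

A *crossing* of the pair $j<k$ is a real $\omega$ with $\theta_k(\omega)-\theta_j(\omega)\in2\pi\mathbb Z$. For $0<\gamma\le1/L$, we call $\mu$ *$\gamma$-separated* if, within each row and each column,

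- crossings of different pairs are at least $\gamma$ apart, and
- all crossings are at least $\gamma$ away from $\pi+2\pi\mathbb Z$.

We now take $\mathcal M$ to consist of all $\gamma$-separated $\mu$ with $|\mu_r|\le w$, and we require $P\ge MN(1+w)/\gamma$.

**Sweeps.** Let $2\pi/v$ be a large integer and put $g=v^{2/5}$. A *row sweep* has $2\pi/v$ steps of duration $\tau_0$, with $t_y=\Delta_y=0$. In step $m$ we set $\Delta_x=\omega_m/\tau_0$, where $\omega_m=-\pi+mv$. The tunneling is $t_x=t_{\max}$ during a central interval of length $g/t_{\max}$, and zero otherwise. A *column sweep* exchanges the roles of $x$ and $y$.

Let $\Gamma(V)$ denote the $N$-boson unitary induced by a one-particle unitary $V$. A *monomial* unitary is a permutation of the sites combined with phases.

**Lemma 1.** *For every $\mu\in\mathcal M$, the propagator of a row sweep is within*

$$
O\big(NL^6\gamma^{-2}v^{1/10}+N^3(N+w+L)^3v^{1/5}\big)
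$$

*of $\Gamma(C_x)$, where $C_x$ is monomial and permutes each row in a single cycle. A column sweep likewise gives a monomial $C_y$ that permutes each column in a single cycle.*

The proof is in Appendix B. Any accuracy $\delta$ is thus reached in a time polynomial in $P$ and $1/\delta$. The cyclic orders and the phases are unknown and vary from row to row. The next identity holds regardless.

**Lemma 2.** *For any such $C_x$ and $C_y$, the product*

$$
E=C_x\big(C_y^{L_y}C_x\big)^{L_x-1}\;C_y\big(C_x^{L_x}C_y\big)^{L_y-1}
$$

*is a multiple of the identity. It contains each of the two letters $M$ times.*

*Proof.* The matrix $C_x^{L_x}$ is diagonal. Its entry on row $y$ is the product $\alpha_y$ of all phases along that row's cycle, whichever site one starts from. Similarly, $C_y^{L_y}$ equals a constant $\beta_x$ on column $x$.

Follow a particle starting at $(x,y)$. The right factor $C_y(C_x^{L_x}C_y)^{L_y-1}$ takes it once around its column and applies $C_x^{L_x}$ in each of the other rows. It returns with phase $\beta_x\prod_{y'\ne y}\alpha_{y'}$. The left factor takes it once around its row and adds the phase $\alpha_y\prod_{x'\ne x}\beta_{x'}$. The total is $\prod_{y'}\alpha_{y'}\prod_{x'}\beta_{x'}$, independent of $(x,y)$.

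The letter $C_x$ occurs $L_x+L_x(L_y-1)=M$ times, and the count for $C_y$ is the same. ∎

**Echo.** Run the sequence $E$ and wait for a time $s$, with all four fields off, before each column sweep. The disorder merely changes the phases of $C_y$, so Lemma 2 still applies. The interaction $\hat Q$ commutes with $\Gamma(V)$ for every monomial $V$. Up to a global phase and the errors of $2M$ sweeps, the propagator is therefore

$$
\hat E(s)=e^{-iMsU\hat Q}.
$$

The disorder has dropped out, and by periodicity we obtain every rotation generated by $\hat Q$.

The first operation in this sequence is a wait. Omitting it gives $\hat E(s)e^{+is\hat H_d}$. We then run a complete sequence with waiting time $0\le s'<2\pi/(M|U|)$, chosen so that $M(s+s')U\in2\pi\mathbb Z$. The result is

$$
\hat E(s')\hat E(s)\,e^{+is\hat H_d}=e^{+is\hat H_d}.
$$

This takes $4M$ sweeps and a total waiting time of at most $Ms+2\pi/|U|$. The hypothesis of the Proposition thus holds on all of $\mathcal M$.

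## 6 Protocol Duration

We now prove parts (a) and (b). Part (c) is proved in Appendix D.

**Uniform statements on $\mathcal M$.** In part (b), each segment's Hamiltonian is available by the Proposition and (R1). Implementing each segment within $\varepsilon/N_s$ takes a total time polynomial in $P$, $N_s$ and $1/\varepsilon$.

For part (a), join two Fock states if they differ by moving one atom. Choose a spanning tree of this connected graph, rooted at the initial state. Proceed outward from the root. On each edge from a parent $c$ to a child $c'$, apply

$$
\exp\big(z|c'\rangle\langle c|-\bar z|c\rangle\langle c'|\big),\qquad|z|\le\pi/2 .
$$

Choose $|z|$ to transfer the target's total weight on the subtree of $c'$, and choose $\arg z$ to set the phase of $c'$. The parent's phase is unchanged. These $D-1$ rotations prepare $\psi_0$ up to a global phase, and each generator is available once $P\ge D$. Since $D\ge\max(M,N)$, the time is polynomial in $D$, $w$, $1/\gamma$ and $1/\varepsilon$.

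**Random disorder.** For $\sigma>0$, Appendix C shows that $\mu\in\mathcal M$ with probability at least $1-\varepsilon$ if

$$
w=3\sigma\sqrt{2(M+1)/\varepsilon},\qquad
\gamma=\frac{c_0\,\varepsilon\,\sigma}{(1+\sigma)L^7},
$$

where $c_0$ is a small constant. The duration is then polynomial in the quantities named in the Theorem and in $1/\sigma$.

To remove $1/\sigma$, let $T_0$ be the polynomial time bound for the clean protocol at accuracy $\varepsilon/2$. When all $|\mu_r|\le w$, disorder changes its propagator by at most $NwT_0$. If $NwT_0\le\varepsilon/2$, we use the clean protocol. Otherwise, $1/\sigma$ is itself polynomially bounded and we use the echo. This proves (b).

In (a), a state error of at most $\varepsilon$ implies $F\ge1-\varepsilon^2$. Hence $\mathbb E_\mu F\ge(1-\varepsilon)(1-\varepsilon^2)\ge1-2\varepsilon$, and halving $\varepsilon$ proves (a). ∎

Reference [2] also keeps the $x$ fields fixed, with $t_x=0$, during the first 60% of the ramp. This restriction costs only a factor of $2.5$ in (a), because the initial Fock state acquires just a global phase while the tunneling is off.

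## 7 Discussion and Outlook

For the benchmark of Refs. [1–3], the supremum of the disorder-averaged fidelity over protocols is $1$. This holds at the realistic level $\sigma=0.1$ and at every other level. In the clean lattice the value $1$ is attained. The same statements cover the four-particle Pfaffian-like target of Ref. [2].

At fixed $N$, the duration is polynomial in the lattice size with no assumption on spectral gaps. For growing $N$, part (b) transfers any efficient site-resolved protocol to the four global controls and makes it insensitive to disorder. This includes ramps that merge quantum Hall patches [16], provided that their duration and couplings grow polynomially. We do not prove that such ramps exist for all $N$.

The result does not set a speed record. The exponent $\kappa$ is large, and our bound for a single sweep already scales as $\delta^{-10}$. On the $4\times4$ lattice, our construction is far slower than the $10$–$31\,\tau$ ramps of Refs. [2, 3]. The proof also assumes a known $U$, static disorder, and validity of the lattice Hamiltonian during short kicks. Like the simulations we compare with, it omits heating and atom loss.

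Lemma 2 suggests a way to shorten the protocols. It requires only that the two pulses produce row and column cycles, with arbitrary phases. Numerical optimization could search for fast pulses with this property in the one-particle problem of a single chain.

**Data and Code Availability.** This work is analytical and involves no simulations or data.

## Appendix A: Composition Rules

Errors of unitary factors add under composition, so it suffices to give product formulas of polynomial length. By splitting operators into Hermitian and anti-Hermitian parts, (R1)–(R3) reduce to the Hermitian case. Rules (R1) and (R2) follow from the standard formulas

$$
\Big(\prod_je^{-is\hat A_j/m}\Big)^m=e^{-is\sum_j\hat A_j}+O\Big(\frac{s^2}{m}\big(\textstyle\sum_j\|\hat A_j\|\big)^2\Big),
$$

$$
\big(e^{i\eta\hat A}e^{i\eta\hat B}e^{-i\eta\hat A}e^{-i\eta\hat B}\big)^m=e^{-m\eta^2[\hat A,\hat B]}+O\big(m\eta^3(\|\hat A\|+\|\hat B\|)^3\big).
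$$

Exchanging $\hat A$ and $\hat B$ gives the opposite sign of the commutator. Rule (R3) needs three factors.

For (R4), consider

$$
\frac1R\int_0^Re^{-i\nu t}e^{it\hat A}\hat Be^{-it\hat A}\,dt .
$$

It tends to $\hat B_\nu$ as $R\to\infty$, so $\|\hat B_\nu\|\le\|\hat B\|$. For $p$ frequencies with spacing at least $b$, the error at finite $R$ is at most $2p\|\hat B\|/(bR)$. A Riemann sum with $m$ points adds an error $O(R\|\hat A\|\|\hat B\|/m)$ whenever $\hat B_\nu\neq0$, since then $|\nu|\le2\|\hat A\|$.

Polynomial choices of $R$ and $m$ make both errors smaller than $\delta/[4(1+|s|)]$. The exponential of either Hermitian component of the Riemann sum is then within $\delta/2$ of the desired unitary. We implement it by the formulas for (R1) and (R3).

## Appendix B: Stroboscopic Sweep

We first derive a discrete adiabatic estimate. Results of this type go back to Ref. [17].

**Lemma 3.** *Let $V(\omega)$ be a smooth unitary family with $\|V'\|\le h$ and $\|V''\|\le h^2$. Let $u(\omega)$ be a normalized eigenvector for a simple eigenvalue $\lambda(\omega)$ at distance at least $b\le2$ from the rest of the spectrum. On a grid $\omega_0<\dots<\omega_p$ of spacing $v$ and length $\ell$, the product $V(\omega_p)\cdots V(\omega_1)$ maps $u(\omega_0)$ to $u(\omega_p)$, up to a phase and an error*

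$$
O\big(hv/b^2+h^2\ell v/b^3\big).
$$

*Proof.* Choose the phase so that $\langle u|u'\rangle=0$. Let $\Pi=|u\rangle\langle u|$ and $R=(V-\lambda)^{-1}(1-\Pi)$. Then $\|R\|\le1/b$, and

$$
u'=-RV'u,\qquad R'=-R(V'-\lambda')R-\Pi'R-R\Pi' .
$$

Thus $u'=O(h/b)$, $R'=O(h/b^2)$ and $u''=O(h^2/b^2)$.

The vector $\chi=vRVu'$ satisfies $(V-\lambda)\chi=vVu'$, with $\chi=O(vh/b^2)$ and $\chi'=O(vh^2/b^3)$. Taylor expansion gives

$$
V_m(u_{m-1}+\chi_{m-1})=\lambda_m(u_m+\chi_m)+O(v^2h^2/b^3),
$$

where the index $m$ denotes evaluation at $\omega_m$. Summing the $\ell/v$ errors and removing $\chi$ at both ends proves the claim. ∎

We now prove Lemma 1. We may assume that $v^{1/10}$ is at most a small constant times $\gamma^2$, since the bound is otherwise trivial.

**Removing the interaction.** Put $\hat A=\hat H_d+\Delta_x\hat X$ and $\eta=g/t_{\max}$. The symmetric splitting formula gives, for one step,

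$$
e^{-i\hat A(\tau_0-\eta)/2}\,e^{-i\eta(\hat A-t_{\max}\hat K_x)}\,e^{-i\hat A(\tau_0-\eta)/2}
=e^{-i\hat A\tau_0/2}\,e^{ig\hat K_x}\,e^{-i\hat A\tau_0/2}+O(g^3\Lambda^3),
$$

with $\Lambda=N(N+w+L)$. Since $e^{-iU\hat Q\tau_0/2}=1$, the leading term is $\Gamma(V(\omega_m))$. On each row,

$$
V(\omega)=e^{-i\Theta/2}e^{igK}e^{-i\Theta/2},\qquad\Theta=\operatorname{diag}\theta_j(\omega),
$$

where $K$ is the restriction of $K_x$ to that row. Over all $2\pi/v$ steps, the error is $O(\Lambda^3v^{1/5})$. As $\|\Gamma(V)-\Gamma(\tilde V)\|\le N\|V-\tilde V\|$, it remains to treat one particle in one row.

Put $\rho=v^{3/10}$. The exponents are chosen so that

$$
\frac g\rho=\frac v{\rho^3}=\frac{\rho v}{g^3}=\frac{\rho g^2}{v}=v^{1/10}.
$$

The pair $j<k$ has exactly $k-j$ crossings in $(-\pi,\pi)$. Surround each crossing by a window whose ends are grid points at distance between $\rho$ and $2\rho$ from it. There are at most $L^3$ windows. They are disjoint, and every point of a window is at least $\gamma/2$ from all other crossings.

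**Between windows.** The eigenvalues of $e^{-i\Theta}$ are at least $2\rho/\pi$ apart, and $\|V-e^{-i\Theta}\|\le2g\ll\rho$. Hence $V$ has simple eigenvalues with gaps at least $\rho/2$. Each eigenvector stays within $O(g/\rho)$ of one fixed site vector, up to a phase.

Apply Lemma 3 with $h=L$, $b=\rho/2$ and $\ell\le2\pi$. Each site vector is preserved up to a phase and an error $O(L^2v^{1/10})$. The evolution is therefore within $O(L^{5/2}v^{1/10})$ of a diagonal unitary.

**Inside a window.** If the crossing belongs to two neighboring sites, let $K_0$ be the part of $K$ on their bond. Otherwise let $K_0=0$. Define $V^0=e^{-i\Theta/2}e^{igK_0}e^{-i\Theta/2}$. Let $Z$ be supported on the bonds of $K-K_0$, with entries

$$
Z_{jk}=\frac{g\,(K-K_0)_{jk}}{2\sin[(\theta_j-\theta_k)/2]} .
$$

By separation, $Z=O(g/\gamma)$ and $Z'=O(g/\gamma^2)$. Direct substitution gives

$$
[e^{-i\Theta},Z]=-ig\,e^{-i\Theta/2}(K-K_0)e^{-i\Theta/2}.
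$$

The terms of first order in $g$ therefore cancel in

$$
V_m(1+Z_{m-1})-(1+Z_m)V_m^0=O\big(g^2/\gamma+gv/\gamma^2\big).
$$

Telescoping over the $O(\rho/v)$ steps of the window shows that the products of the $V_m$ and of the $V_m^0$ differ by $O(v^{1/10}/\gamma^2)$.

If $K_0=0$, the latter product is diagonal. Otherwise it is diagonal except on the resonant bond. On that bond, let $\omega_*$ be the crossing and put $\zeta=\omega-\omega_*$. Up to a scalar phase and a fixed diagonal change of basis,

$$
V^0=\cos g\cos\tfrac\zeta2+i\big(\cos g\sin\tfrac\zeta2\;\sigma_z+\sin g\;\sigma_x\big),
$$

where $\sigma_x,\sigma_z$ are Pauli matrices. The gap is at least $2\sin g$. At the two ends of the window, the rotation axis is within $O(g/\rho)$ of $-z$ and $+z$, respectively.

Apply Lemma 3 with $h=O(1)$, $b$ of order $g$ and $\ell\le4\rho$. The two sites are exchanged, up to phases and an error

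$$
O\big(g/\rho+v/g^2+\rho v/g^3\big)=O(v^{1/10}).
$$

**The full sweep.** Adding the errors of the $O(L^3)$ pieces gives $O(L^6\gamma^{-2}v^{1/10})$. The approximating matrix is monomial. Its permutation is a product in which every nearest-neighbor transposition occurs exactly once, in some order.

Such a product is a single cycle [18]. Indeed, at each stage its cycles are the connected components of the bonds used so far, and each new bond joins two components. This proves Lemma 1. ∎

## Appendix C: Experimental Disorder Model

By Chebyshev's inequality, all $M+1$ variables $\xi$ have modulus at most $w/3$, except with probability $\varepsilon/2$. On that event, $|\mu_r|\le w$ for all $r$.

Suppose that crossings of two different pairs $j<k$ and $j'<k'$ in one row or column are closer than $\gamma$. With $d=k-j$ and $d'=k'-j'$, the quantity

$$
\tau_0\big[d'(\mu_k-\mu_j)-d(\mu_{k'}-\mu_{j'})\big]
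$$

then lies within $L^2\gamma$ of $2\pi\mathbb Z$. The bracket is a nonzero integer combination of the $\mu$'s. Conditional on $\xi_0$, the quantity is therefore Gaussian with standard deviation at least $\tau_0\sigma$. Its density modulo $2\pi$ is $O(1+1/\sigma)$, so the event has probability $O(L^2\gamma(1+1/\sigma))$.

The same estimate, applied to $\tau_0(\mu_k-\mu_j)+d\pi$, covers crossings near $\pi+2\pi\mathbb Z$. There are $O(L^5)$ conditions in total. Separation thus fails with probability $O(L^7\gamma(1+1/\sigma))$, which is below $\varepsilon/2$ for the choice in Section 6.

## Appendix D: Exact Preparation

We use the following theorem of Jurdjevic and Sussmann [19]. If the generators of a right-invariant control system on a compact connected Lie group generate its whole Lie algebra, then every group element is reachable in finite positive time with piecewise constant controls.

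Fix $\mu$, and let $\mathfrak g$ be the complex Lie algebra generated by the identity and the allowed Hamiltonians. It contains $\hat H_d,\hat X,\hat Y,\hat K_x,\hat K_y$. It is closed under (R1)–(R4), since the component $\hat B_\nu$ in (R4) is a polynomial in $[\hat A,\,\cdot\,]$ applied to $\hat B$.

The construction of one-body operators in Section 4 uses only $X,Y,K_x,K_y$. Hence $\mathfrak g$ contains $\sum_r\mu_r\hat n_r$, and therefore $\hat Q$. The remaining steps put $|c'\rangle\langle c|$ in $\mathfrak g$ for all edges of the connected graph of Fock states. These operators generate all traceless $D\times D$ matrices. Applying the theorem to the projective unitary group proves part (c). ∎
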